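# Extension-locality in all degrees for twisted current algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be a Lie algebra that is module-finite over a finitely generated commutative algebra, for example a twisted current algebra. We prove that the cochain complex of $L$ is homotopically flat over the continuous cochains of its completion at any finite set of points. We deduce that $\operatorname{Ext}^n$ vanishes for every $n$ between simple evaluation and non-evaluation modules, and more generally between different blocks. The first nonzero Ext group between simple evaluation modules is a tensor product of one-point Ext groups. We classify the blocks of every twisted current algebra by explicit congruences of weights. On smooth curves, with arbitrary ramification, we determine all Ext groups between simple modules as free modules over $H^*(L)$.

## 1. Introduction

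Throughout, $k$ is algebraically closed of characteristic zero. Unadorned tensor products and all cochains are over $k$. Ext is computed in the category of all modules, so $\operatorname{Ext}^n_L(V,W)=H^n(L,V^*\otimes W)$ for finite-dimensional $V,W$. Simple modules are always finite-dimensional, and blocks are those of the category of finite-dimensional modules.

Let $\mathfrak g$ be a finite-dimensional reductive Lie algebra and $S$ a finitely generated commutative algebra. Let a finite group $\Gamma$ act by automorphisms on $S$ and on $\mathfrak g\otimes S$, with $\gamma(sz)=\gamma(s)\gamma(z)$. The fixed algebra $(\mathfrak g\otimes S)^\Gamma$ is a *twisted current algebra*. When the action is diagonal it is an *equivariant map algebra*.

### 1.1. Previous results

The simple modules were classified by Neher–Savage–Senesi [NSS] and Lau [La].

**Degree one.** Kodera [Ko] computed $\operatorname{Ext}^1$ for untwisted algebras, and Neher–Savage [NS] did so for equivariant map algebras. Auger–Lau [AL] extended these results to twisted current algebras. Their main theorem is *extension-locality*: $\operatorname{Ext}^1$ vanishes between simple evaluation and non-evaluation modules. (See Remark 4.2 about its statement and proof.)

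**Blocks.** In general, [NS] and [AL] describe the blocks in terms of the blocks at single points. The latter were identified with quotients of weight lattices in special cases. These include loop algebras [CM, Se], untwisted algebras [Ko], free abelian actions and generalized Onsager algebras [NS], and twisted forms [AL].

**Higher degrees.** For untwisted algebras on smooth curves there are results of Fialowski–Malikov [FM] and Teleman's theorems in all degrees [T1, T2]. Hong–Kumar [HK] extended a vanishing theorem of Teleman to the affine line twisted by a special automorphism. Boe–Drupieski–Macedo–Nakano [BDMN] posed the problem of describing $\operatorname{Ext}^n$ between simple $\mathfrak g\otimes S$-modules. They expressed $\operatorname{Ext}^2$ through the second cohomology of ideals $\mathfrak g\otimes I$, and computed it for $\mathfrak{sl}_2[t]$ at two points.

### 1.2. Setting

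Let $R$ be a finitely generated commutative $k$-algebra and $X=\operatorname{Max}R$. Write $\mathfrak m_x$ for the ideal of $x\in X$. Let $L$ be a Lie $R$-algebra that is finitely generated as an $R$-module.

For each $x$, fix an ideal $K_x\supseteq\mathfrak m_xL$ of $L$ such that $K_x/\mathfrak m_xL$ is nilpotent, and put $\mathfrak g_x=L/K_x$. For finite $Y\subset X$, put
$$I_Y=\bigcap_{y\in Y}\mathfrak m_y,\qquad K_Y=\bigcap_{y\in Y}K_y,\qquad \mathfrak g_Y=L/K_Y=\prod_{y\in Y}\mathfrak g_y .$$

An *evaluation module* is a finite-dimensional module killed by some $K_Y$. The simple ones are the products $E=\bigotimes_xE_x$ of simple $\mathfrak g_x$-modules, almost all trivial. A character $\lambda\in(L/[L,L])^*$ is an *evaluation character* if the one-dimensional module $k_\lambda$ is an evaluation module.

Every twisted current algebra fits this setting, with $R=S^\Gamma$ and the usual evaluation modules (§2).

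A finite-dimensional module $M$ is *supported on $Y$* if some $I_Y^NL$ kills it. Its *local cochain complex* is
$$C_Y(M)=\varinjlim_N C^*(L/I_Y^NL,M)\subseteq C^*(L,M).$$
Its cohomology $H_Y^*(M)$ depends only on $M$ and the completion of $L$ at $Y$.

### 1.3. New results

**Theorem 1 (local to global).** *Let $Y\subset X$ be finite, $A=C_Y(k)$ and $B=C^*(L,k)$.*

*(a) There is an exhaustive filtration $A=B_0\subseteq B_1\subseteq\cdots$ of $B$ by dg $A$-submodules with $B_s/B_{s-1}\cong Q_s\otimes A$. Here $Q_s$ is a complex of vector spaces concentrated in degrees $\ge s$.*

*(b) The functor $B\otimes_A-$ preserves quasi-isomorphisms. For every $M$ supported on $Y$,*
$$C^*(L,M)\simeq B\otimes_A^{\mathbf L}C_Y(M).$$

*(c) Suppose $H_Y^j(M)=0$ for $j<e$. Then $H_Y^j(M)\to H^j(L,M)$ is bijective for $j\le e$. If $L=[L,L]$, it is bijective for $j\le e+1$. In particular, $H_Y^*(M)=0$ if and only if $H^*(L,M)=0$.*

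Let $e(V,W)\in\mathbb N\cup\{\infty\}$ be the least $n$ with $\operatorname{Ext}_L^n(V,W)\ne0$.

**Theorem 2 (extension-locality in all degrees).** *Let $E,F$ be simple evaluation modules.*

*(a) If $\lambda,\mu$ are characters and $\mu-\lambda$ is not an evaluation character, then*
$$\operatorname{Ext}^n_L(k_\lambda\otimes E,\,k_\mu\otimes F)=0\quad\text{for all }n\ge0.$$
*In particular, all Ext groups between a simple evaluation module and a simple non-evaluation module vanish.*

*(b) One has $e(E,F)=\sum_xe(E_x,F_x)$. If $E,F$ are supported on $Y$, the cup product*
$$\bigotimes_{y\in Y}\operatorname{Ext}_L^*(E_y,F_y)\longrightarrow\operatorname{Ext}_L^*(E,F)$$
*is bijective in degrees $\le e(E,F)$. If $L$ is perfect, it is also bijective in degree $e(E,F)+1$.*

*(c) If $E_x\not\cong F_x$ at exactly $r$ points $x_1,\dots,x_r$, then $\operatorname{Ext}^n_L(E,F)=0$ for $n<r$, and*
$$\operatorname{Ext}^r_L(E,F)\cong\bigotimes_{i=1}^r\operatorname{Ext}^1_L(E_{x_i},F_{x_i}).$$

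For twisted current algebras, the case $n=1$ of (a) is the main theorem of [AL].

Now suppose that every $\mathfrak g_x$ is reductive, as it is for twisted current algebras. Choose a Cartan subalgebra $\mathfrak h_x$ and positive roots. Let $P_x\subseteq\mathfrak h_x^*$ be the group of forms that are integral on the coroots. Let $\Lambda_x\subseteq P_x$ be the subgroup generated by the weights of the composition factors of the finite-dimensional $L$-module $K_x/\mathfrak m_x^2L$.

Choose a complement $\mathcal N$ to the evaluation characters in $(L/[L,L])^*$. By Lemma 2.1, every simple module is uniquely of the form $k_\lambda\otimes E(\nu)$. Here $\lambda\in\mathcal N$, and $E(\nu)$ is the simple evaluation module with highest weights $\nu=(\nu_x)$.

**Theorem 3 (blocks).** *Suppose that every $\mathfrak g_x$ is reductive, and let $\lambda,\lambda'\in\mathcal N$.*

*(a) The modules $k_\lambda\otimes E(\nu)$ and $k_{\lambda'}\otimes E(\nu')$ lie in the same block if and only if $\lambda=\lambda'$ and $\nu'_x-\nu_x\in\Lambda_x$ for all $x$.*

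*(b) If finite-dimensional modules $V,W$ lie in different blocks, then $\operatorname{Ext}_L^n(V,W)=0$ for all $n$.*

*(c) Let $L=(\mathfrak g\otimes S)^\Gamma$. Suppose that each irreducible component of $\operatorname{Spec}S$ has positive dimension and contains a closed point with trivial stabilizer. Then $\Lambda_x$ is generated by the weights of $\mathfrak h_x$ on $\mathfrak g$, and the blocks are in bijection with*
$$\mathcal N\times\bigoplus_{x\in X}P_x/\Lambda_x .$$

In the situation of the next theorem, each $\mathfrak g_x$ is a Levi subalgebra of an affine Kac–Moody algebra, taken without centre and derivation (§6). Let $\rho$ be the Weyl vector of this affine algebra. Let $\mathcal W^x$ be the set of elements $w$ of its Weyl group for which $w\rho-\rho$ is $\mathfrak g_x$-dominant. Let $U_w$ be the simple $\mathfrak g_x$-module with that highest weight.

**Theorem 4 (curves).** *Let $L=(\mathfrak g\otimes S)^\Gamma$, with $k=\mathbb C$ and $\mathfrak g$ simple. Suppose that $\operatorname{Spec}S$ is a smooth connected curve on which $\Gamma$ acts faithfully. Then all simple modules are evaluation modules. For any two of them there is an isomorphism of graded $H^*(L,\mathbb C)$-modules*
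$$\operatorname{Ext}^*_L(E,F)\cong H^*(L,\mathbb C)\otimes\bigotimes_{x\in X}\ \bigoplus_{w\in\mathcal W^x}\operatorname{Hom}_{\mathfrak g_x}(E_x,U_w\otimes F_x)[-\ell(w)].$$
*The factors indexed by $x$ are finite-dimensional, and almost all equal $\mathbb C$.*

For trivial $\Gamma$, Theorem 4 is the level-zero case of Teleman's results. The new content is the twisted case. We do not compute $H^*(L,k)$ itself.

The proof of Theorem 1 adapts the diagonal filtration of Gelfand and Fuks; see [Fu], and [HeK] for their theory in algebraic geometry. The linking argument for Theorem 3 is a reductive version of Kumar's proposition in the appendix of [NS].

## 2. Preliminaries

**Subalgebras of current algebras.** Let $S$ be a module-finite commutative $R$-algebra, and let $L$ be any Lie $R$-subalgebra of $\mathfrak g\otimes S$. Put $\mathfrak r=\sqrt{\mathfrak m_xS}$ and $K_x=L\cap(\mathfrak g\otimes\mathfrak r)$. This is the kernel of evaluation at the points above $x$.

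The $j$-th lower central term of $K_x$ lies in $L\cap(\mathfrak g\otimes\mathfrak r^j)$. By Artin–Rees, it lies in $\mathfrak m_xL$ for large $j$. So §1.2 applies, and it gives the usual evaluation modules.

For a twisted current algebra take $R=S^\Gamma$. By Noether's theorem, $R$ is finitely generated and $S$ is finite over it. If $\mathfrak p\in\operatorname{Max}S$ lies above $x$, its stabilizer $\Gamma_{\mathfrak p}$ acts on $\mathfrak g=\mathfrak g\otimes S/\mathfrak p$. The algebra $\mathfrak g_x=\mathfrak g^{\Gamma_{\mathfrak p}}$ is reductive [La; AL, §2].

**Three general facts.** We return to the setting of §1.2.

(F1) *The ideal $K_Y$ acts nilpotently on $L/I_Y^NL$.* Indeed, $(\operatorname{ad}K_y)^cL\subseteq\mathfrak m_yL$ for some $c$. By $R$-linearity, $(\operatorname{ad}K_y)^{cN}L\subseteq\mathfrak m_y^NL$. In particular, the composition factors of $L/I_Y^NL$ are $\mathfrak g_Y$-modules.

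(F2) *If $M_y$ is supported on $\{y\}$ for each $y\in Y$, cup product gives $\bigotimes_yH^*_{\{y\}}(M_y)\cong H_Y^*(\bigotimes_yM_y)$.* This follows from $L/I_Y^NL=\prod_yL/\mathfrak m_y^NL$ and the Künneth formula.

(F3) *Each element $z$ of a Lie algebra acts on cochains by the Lie derivative*
$$(\theta(z)\varphi)(z_1,\dots,z_n)=z\cdot\varphi(z_1,\dots,z_n)-\sum_i\varphi(z_1,\dots,[z,z_i],\dots,z_n),$$
*and this cochain map is zero on cohomology.* This is Cartan's homotopy formula.

The following lemma is the argument of [NSS, La] in our setting.

**Lemma 2.1.** *Every simple module has the form $k_\lambda\otimes E$, with $E$ a simple evaluation module. The character $\lambda$ is unique modulo evaluation characters.*

*Proof.* The image of an irreducible representation $V$ is reductive, and its centre consists of scalars. Put $\lambda=\operatorname{tr}_V/\dim V$. Then $L$ acts on $k_{-\lambda}\otimes V$ through a semisimple quotient.

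Let $\pi:L\to\mathfrak s$ be a simple factor of this quotient. The identity $[\pi(rz),\pi(z')]=[\pi(z),\pi(rz')]$ shows that $\ker\pi$ is an $R$-submodule. So $R$ acts on $\mathfrak s$, commuting with $\operatorname{ad}\mathfrak s$. By Schur's lemma it acts through some $R/\mathfrak m_x$. Then $\pi(K_x)$ is a nilpotent ideal of $\mathfrak s$, hence zero. Thus $k_{-\lambda}\otimes V$ is an evaluation module.

For uniqueness, note that $K_Y$ acts on $k_\lambda\otimes E$ by $\lambda$ when $Y$ is large. ∎

## 3. Proof of Theorem 1

### 3.1. Supports of multilinear forms

The space $L^{\otimes n}$ is a finitely generated module over the noetherian ring $R^{\otimes n}$, whose maximal spectrum is $X^n$. For a closed set $Z\subseteq X^n$ with ideal $J_Z$, define
$$D^n(Z)=\{\varphi\in(L^{\otimes n})^*:\ \varphi(J_Z^NL^{\otimes n})=0\text{ for some }N\}.$$
Any ideal with the same radical as $J_Z$ defines the same space.

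**Lemma 3.1.** *Let $Z,Z'\subseteq X^n$ be closed.*

*(i) $D^n(Z\cap Z')=D^n(Z)\cap D^n(Z')$.*

*(ii) $D^n(Z\cup Z')=D^n(Z)+D^n(Z')$.*

*(iii) $D^{n+p}(Z\times Y^p)=D^n(Z)\otimes D^p(Y^p)$.*

*Proof.* Write $P=L^{\otimes n}$, $J=J_Z$ and $J'=J_{Z'}$.

(i) The powers of $J+J'$ are cofinal with the ideals $J^N+J'^N$.

(ii) The inclusion $\supseteq$ is clear. Suppose $\varphi$ kills $(JJ')^NP$. By Artin–Rees there is $N'$ such that
$$J^{N'}P\cap J'^NP\subseteq J^NJ'^NP .$$
For subspaces $U,U'$ of any vector space, $(U\cap U')^\perp=U^\perp+U'^\perp$. So $\varphi$ is the sum of a form killing $J^{N'}P$ and a form killing $J'^NP$.

(iii) The left side is the union over $N$ of the duals of $(P/J^NP)\otimes(L/I_Y^NL)^{\otimes p}$. The second factor is finite-dimensional, so each such dual is the tensor product of the duals. ∎

### 3.2. The filtration

For $s\ge0$ consider the closed, permutation-invariant sets
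$$Z_s^n=\{\mathbf x\in X^n:\ |\{x_1,\dots,x_n\}\setminus Y|\le s\},$$
$$\Delta_s^n=\{\mathbf x\in X^n:\ |\{x_1,\dots,x_n\}|\le s\}\subseteq Z_s^n .$$
Let $B_s^n$ be the space of alternating forms in $D^n(Z_s^n)$. Let $G_s^n\subseteq B_s^n$ be the space of alternating forms in $D^n(\Delta_s^n)$. Then $B_0=A$, and $B_s^n=B^n$ for $s\ge n$.

*Both $B_s$ and $G_s$ are subcomplexes of $B$.* The coboundary $d\varphi$ is a signed sum of permutations of $\varphi\circ\beta$, where
$$\beta(z_0\otimes z_1\otimes\cdots\otimes z_n)=[z_0,z_1]\otimes z_2\otimes\cdots\otimes z_n .$$
The bracket is $R$-bilinear. So $\beta$ is semilinear over the map $R^{\otimes(n+1)}\to R^{\otimes n}$ that multiplies the first two factors.

On points, this map is $(x_1,\dots,x_n)\mapsto(x_1,x_1,\dots,x_n)$, which does not change the set of coordinates. It therefore sends the ideal of $Z_s^{n+1}$ into that of $Z_s^n$. Thus $\varphi\in D^n(Z_s^n)$ implies $\varphi\circ\beta\in D^{n+1}(Z_s^{n+1})$. The same argument applies to $\Delta_s$.

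Since $Z_s^q\times Y^p\subseteq Z_s^{q+p}$, each $B_s$ is a dg $A$-submodule. For $s\ge1$, let $Q_s$ be the image of $G_s$ in $B_s/B_{s-1}$. It is a subcomplex concentrated in degrees $\ge s$. Cup product defines a map of dg $A$-modules
$$Q_s\otimes A\longrightarrow B_s/B_{s-1}.\tag{1}$$

### 3.3. Proof of (a)

We show that (1) is bijective. Fix $n$ and $s\ge1$.

For $\Sigma\subseteq\{1,\dots,n\}$, let $Z_\Sigma\subseteq X^n$ be the closed set defined by two conditions: the coordinates indexed by $\Sigma$ take at most $s$ values, and all other coordinates lie in $Y$. Then $Z_s^n=\bigcup_\Sigma Z_\Sigma$.

Suppose $\mathbf x\in Z_\Sigma\setminus Z_{s-1}^n$. Its coordinates take exactly $s$ values outside $Y$, and these occur at indices in $\Sigma$. No further value can occur at those indices. Hence $\Sigma=\{i:x_i\notin Y\}$. It follows that
$$Z_\Sigma\cap Z_{\Sigma'}\subseteq Z_{s-1}^n\qquad(\Sigma\ne\Sigma').$$

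Consequently
$$D^n(Z_s^n)/D^n(Z_{s-1}^n)=\bigoplus_\Sigma D^n(Z_\Sigma)/D^n(Z_\Sigma\cap Z_{s-1}^n).\tag{2}$$
Indeed, the summands span by Lemma 3.1(ii). The sum is direct because (i) and (ii) give
$$D^n(Z_\Sigma)\cap\Big(D^n(Z_{s-1}^n)+\sum_{\Sigma'\ne\Sigma}D^n(Z_{\Sigma'})\Big)=D^n(Z_\Sigma\cap Z_{s-1}^n).$$

Take $\Sigma=\{1,\dots,q\}$ and $p=n-q$. Then
$$Z_\Sigma=\Delta_s^q\times Y^p,\qquad Z_\Sigma\cap Z_{s-1}^n=(\Delta_s^q\cap Z_{s-1}^q)\times Y^p .$$
By Lemma 3.1(iii), the corresponding summand of (2) is $\widetilde Q^q\otimes D^p(Y^p)$, where
$$\widetilde Q^q=D^q(\Delta_s^q)/D^q(\Delta_s^q\cap Z_{s-1}^q).$$
The symmetric group $\mathfrak S_n$ permutes the summands of (2) as it permutes the subsets $\Sigma$. Therefore
$$D^n(Z_s^n)/D^n(Z_{s-1}^n)=\bigoplus_{q+p=n}\operatorname{Ind}_{\mathfrak S_q\times\mathfrak S_p}^{\mathfrak S_n}\big(\widetilde Q^q\otimes D^p(Y^p)\big).$$

Now take alternating parts, an exact operation in characteristic zero. The left side gives $B_s^n/B_{s-1}^n$. The alternating parts of $\widetilde Q^q$ and $D^p(Y^p)$ are $Q_s^q$ and $A^p$. The signed sum over shuffles identifies $Q_s^q\otimes A^p$ with the alternating part of the induced module. This signed sum is the cup product, so (1) is bijective. ∎

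### 3.4. Proof of (b) and (c)

The quotients $B_s/B_{s-1}$ are free graded $A$-modules, so the filtration splits if we forget the differentials. Hence, for any dg $A$-module $P$, the complex $B\otimes_AP$ has an exhaustive increasing filtration with successive quotients
$$P,\quad Q_1\otimes P,\quad Q_2\otimes P,\ \dots$$
If $P$ is acyclic, then so is $B\otimes_AP$. Applying this to mapping cones shows that $B\otimes_A-$ preserves quasi-isomorphisms.

As graded modules, $C_Y(M)=A\otimes M$ and $C^*(L,M)=B\otimes M$. So the cup product $B\otimes_AC_Y(M)\to C^*(L,M)$ is an isomorphism of complexes. This proves (b).

The quotient $C^*(L,M)/C_Y(M)$ is thus filtered with pieces $Q_s\otimes C_Y(M)$, $s\ge1$. Under the hypothesis of (c), the $s$-th piece has cohomology only in degrees $\ge s+e$. So the quotient has no cohomology in degrees $\le e$. The long exact sequence gives the first claim of (c).

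Suppose $L$ is perfect. A $1$-cocycle of $Q_1$ is represented by some $\varphi\in L^*$ with $d\varphi\in A^2$. Then $\varphi$ kills $[I_Y^NL,L]=I_Y^NL$ for some $N$, so $\varphi\in A^1$. Hence $H^1(Q_1)=0$, and the quotient has no cohomology in degrees $\le e+1$. This gives the second claim. The last claim follows from the first. ∎

## 4. Proof of Theorem 2

A character need not be supported on a finite set, so Theorem 1 does not apply to it directly. A determinant identity removes this difficulty.

**Lemma 4.1.** *Let $M$ be an evaluation module and $\lambda$ a character. If $H^n(L,k_\lambda\otimes M)\ne0$ for some $n$, then $k_\lambda$ is supported on a finite set.*

*Proof.* Choose an ideal $J\subseteq R$ of finite codimension such that $JL$ kills $M$. Fix $z\in L$.

On $L^{\otimes n}$, let $a_i$ be $\operatorname{ad}z$ acting in the $i$-th factor. For $r\in R$, let $r^{(i)}$ be multiplication by $r$ in that factor. All these operators commute. Put
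$$\Psi(r)=\sum_{i=1}^nr^{(i)}a_i .$$
For $r\in J$, the cochain map $\lambda(rz)-\theta(rz)$ on $C^*(L,k_\lambda\otimes M)$ is given in degree $n$ by $\varphi\mapsto\varphi\circ\Psi(r)$. By (F3), it acts on $H^n$ as the scalar $\lambda(rz)$.

Take $r_0,\dots,r_n\in J$ and $s_0,\dots,s_n\in R$. Then
$$\Psi(r_ps_q)=\sum_{i=1}^n\big(r_p^{(i)}a_i\big)\,s_q^{(i)} .$$
So the matrix $(\Psi(r_ps_q))_{p,q}$ is the product of an $(n+1)\times n$ matrix and an $n\times(n+1)$ matrix over a commutative ring. Its determinant is zero. Letting this determinant act on $H^n\ne0$ gives
$$\det\big(\lambda(r_ps_qz)\big)_{0\le p,q\le n}=0 .$$

Thus the pairing $J\times R\to k$, $(r,s)\mapsto\lambda(rsz)$, has rank at most $n$. Its right kernel $J_z=\{s:\lambda(Jsz)=0\}$ is an ideal of codimension at most $n$.

Let $z_1,\dots,z_m$ generate $L$ over $R$, and put $J'=J\cdot\bigcap_iJ_{z_i}$. Then $\lambda(J'L)=0$. The zero set $Y$ of $J'$ is finite, and $J'$ contains a power of $I_Y$. ∎

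**Proof of (a).** Put $\chi=\mu-\lambda$ and $M=E^*\otimes F$. Suppose that $H^*(L,k_\chi\otimes M)\ne0$. By Lemma 4.1, there is a finite set $Y$ on which $k_\chi$ is supported. Enlarge it so that $K_Y$ kills $M$.

Since $\chi$ is not an evaluation character, some $z\in K_Y$ has $\chi(z)\ne0$. For large $N$, (F1) shows that $\theta(z)$ acts on $C^*(L/I_Y^NL,k_\chi\otimes M)$ as $\chi(z)$ plus a nilpotent operator. So it is invertible, and by (F3) the complex is acyclic.

Hence $H_Y^*(k_\chi\otimes M)=0$, which contradicts Theorem 1(c). The last sentence of (a) follows from Lemma 2.1.

**Proof of (b).** Put $M_y=E_y^*\otimes F_y$ and $M=\bigotimes_{y\in Y}M_y$. By Theorem 1(c), $e_y=e(E_y,F_y)$ is the lowest nonzero degree of $H^*_{\{y\}}(M_y)$. Likewise $e=e(E,F)$ is the lowest nonzero degree of $H_Y^*(M)$. Both statements include the value $\infty$. By (F2), $e=\sum_ye_y$. Points outside $Y$ contribute $0$.

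If $e=\infty$, both sides of the cup product map vanish. Otherwise consider the commutative square
$$\begin{array}{ccc}\bigotimes_yH^*_{\{y\}}(M_y)&\xrightarrow{\ \sim\ }&H_Y^*(M)\\ \downarrow&&\downarrow\\ \bigotimes_yH^*(L,M_y)&\longrightarrow&H^*(L,M).\end{array}$$
Let $\varepsilon=1$ if $L$ is perfect, and $\varepsilon=0$ otherwise. In total degree $\le e+\varepsilon$, the $y$-th tensor factor contributes only in degrees $\le e_y+\varepsilon$. By Theorem 1(c), both vertical maps are bijective in these total degrees. Hence so is the bottom map.

**Proof of (c).** By Schur's lemma, $e_y=0$ exactly when $E_y\cong F_y$, and then $\operatorname{Ext}_L^0(E_y,F_y)=k$. So $e\ge r$. Now apply (b) in degrees $\le r$. ∎

The bound in (c) is sharp. Let $L=\mathfrak g\otimes R$, with $\mathfrak g$ simple and $R$ a domain of positive dimension. Let $E=k$, and let $F$ be the product of adjoint modules at $r$ distinct points. Then (c) and Kodera's formula [Ko] give $\operatorname{Ext}^r_L(E,F)\cong\bigotimes_i(\mathfrak m_{x_i}/\mathfrak m_{x_i}^2)^*\ne0$.

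**Remark 4.2.** Theorem 3.2 of the arXiv version of [AL] asserts degree-one extension-locality for *every* Lie $k$-subalgebra of $\mathfrak g\otimes S$. This is false in that generality. With $h,e$ the usual elements of $\mathfrak{sl}_2$, take
$$L=(kh\oplus ke)\otimes k[t]\subset\mathfrak{sl}_2\otimes k[t,t^{-1}].$$
The representation
$$h\otimes f+e\otimes g\longmapsto\begin{pmatrix}0&g(0)\\0&-2f(0)\end{pmatrix}$$
is a nonsplit extension of a module $k_\lambda$ by the trivial module. For any $a_1,\dots,a_r\in k^\times$, the element $h\otimes\prod_i(t-a_i)$ vanishes at every $a_i$ but is not killed by $\lambda$. So $k_\lambda$ is not an evaluation module for $k[t,t^{-1}]$.

Step 4 of the proof in [AL] interchanges an infinite intersection with a sum. Theorem 2(a) does not use that proof. By §2, it establishes extension-locality for every Lie $R$-subalgebra of $\mathfrak g\otimes S$ with $S$ finite over $R$, and so for every twisted current algebra.

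## 5. Proof of Theorem 3

We use the following standard facts about finite-dimensional modules over a reductive Lie algebra.

- A nontrivial simple module has zero cohomology in all degrees.
- Tensor products of semisimple modules are semisimple.
- Consequently, non-isomorphic simple modules have no extensions. So every composition factor of a module is also a quotient of it.
- If $U$ is semisimple and $E$ is simple with highest weight $\nu$, each constituent of $U\otimes E$ has highest weight $\nu$ plus a weight of $U$.

Put $E=E(\nu)$, $F=E(\nu')$ and $M=E^*\otimes F$. Choose $Y$ such that $K_Y$ kills $E$ and $F$. For $N\ge2$, put
$$\mathfrak l=L/I_Y^NL,\qquad\mathfrak n=K_Y/I_Y^NL,\qquad\Lambda=\bigoplus_{y\in Y}\Lambda_y .$$
Let $\bar{\mathfrak n}$ be the direct sum of the composition factors of the $L$-module $\mathfrak n$. By (F1) it is a semisimple $\mathfrak g_Y$-module.

For $j\ge1$, the module $\mathfrak m_y^jL/\mathfrak m_y^{j+1}L$ is a quotient of a sum of copies of $\mathfrak m_yL/\mathfrak m_y^2L$. So the weights of $\bar{\mathfrak n}$ generate $\Lambda$, for every $N\ge2$.

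**Step 1. If $\operatorname{Ext}_L^*(k_\lambda\otimes E,k_{\lambda'}\otimes F)\ne0$, then $\lambda=\lambda'$ and $\nu'-\nu\in\Lambda$.**

Theorem 2(a) gives $\lambda=\lambda'$. By Theorem 1(c), $H^*(\mathfrak l,M)\ne0$ for some $N\ge2$. By the Hochschild–Serre spectral sequence, some $H^p(\mathfrak g_Y,H^q(\mathfrak n)\otimes M)$ is nonzero.

So $\bigwedge^q\mathfrak n^*\otimes M$ has a trivial composition factor. This means that $F$ is a constituent of $\bigwedge^q\bar{\mathfrak n}\otimes E$. Hence $\nu'-\nu\in\Lambda$.

**Step 2. If $\nu'-\nu\in\Lambda$, then $E$ and $F$ lie in the same block.**

Take $N=2$, and let $T$ be the semisimplification of $\mathfrak n/[\mathfrak n,\mathfrak n]$. The lower central quotients of the nilpotent algebra $\mathfrak n$ are quotients of tensor powers of $\mathfrak n/[\mathfrak n,\mathfrak n]$. So the weights of $T$ generate $\Lambda$.

Let $E',F'$ be non-isomorphic simple $\mathfrak g_Y$-modules with $F'\subseteq T\otimes E'$. Then $E'^*\otimes F'$ has zero $\mathfrak g_Y$-cohomology. The five-term exact sequence gives
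$$\operatorname{Ext}^1_{\mathfrak l}(E',F')\cong\operatorname{Hom}_{\mathfrak g_Y}\big(\mathfrak n/[\mathfrak n,\mathfrak n],\,E'^*\otimes F'\big).$$
This is nonzero, because $T$ and $E'^*\otimes F'$ share a constituent. So $E'$ and $F'$ lie in the same block for $L$.

Also, $F'\subseteq T^*\otimes E'$ is equivalent to $E'\subseteq T\otimes F'$. Put $T'=k\oplus T\oplus T^*$. By induction on $j$, all constituents of $T'^{\otimes j}\otimes E$ lie in the block of $E$. It remains to show that $F$ is such a constituent for some $j$.

Let $G$ be the product of a torus and the simply connected group of $[\mathfrak g_Y,\mathfrak g_Y]$. We take the character group of the torus to be the subgroup of $Z(\mathfrak g_Y)^*$ generated by the central characters occurring in $E$, $F$ and $T$. These three modules are then $G$-modules. The weight lattice of $G$ embeds in $\bigoplus_y\mathfrak h_y^*$.

Let $H$ be the kernel of $G\to GL(T)$. Write $G=G_1\times G_2$, where $G_1$ is the product of the simple factors that act trivially on $T$. Then $H=G_1\times H_2$. The normal subgroup $H_2\subseteq G_2$ contains no simple factor, so it is central.

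The difference $\nu'-\nu$ is an integer combination of weights of $T$. So $\nu$ and $\nu'$ agree on the maximal torus of $G_1$ and on $H_2$. Therefore $E|_H$ and $F|_H$ are multiples of the same simple module, and $M^H\ne0$.

Now $M^H$ is a module over the reductive group $G/H$, on which $T$ is faithful. A faithful module and its dual generate all representations [Wa, §3.5], so every simple $G/H$-module occurs in some $T'^{\otimes j}$. Thus $\operatorname{Hom}_G(T'^{\otimes j},M)\ne0$ for some $j$, and $F$ occurs in $T'^{\otimes j}\otimes E$. This completes Step 2.

Tensoring with $k_\lambda$ preserves nonsplit extensions, so Steps 1 and 2 prove (a). Step 1 and (a) give (b) for simple modules. The general case follows by induction on length.

**Step 3. Proof of (c).** Let $\mathfrak p\in\operatorname{Max}S$ lie above $x$. Taking invariants is exact, and $\Gamma$ permutes the points above $x$ transitively. So
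$$L/\mathfrak m_x^NL=(\mathfrak g\otimes S/\mathfrak m_x^NS)^\Gamma=(\mathfrak g\otimes S_{\mathfrak p}/\mathfrak m_x^NS_{\mathfrak p})^{\Gamma_{\mathfrak p}}.\tag{3}$$
The powers of $\mathfrak m_xS_{\mathfrak p}$ and of $\mathfrak pS_{\mathfrak p}$ are cofinal. Hence, for any twisted current algebra, $\Lambda_x$ is generated by the weights of
$$\Big(\mathfrak g\otimes\bigoplus_{j\ge1}\mathfrak p^j/\mathfrak p^{j+1}\Big)^{\Gamma_{\mathfrak p}},\tag{4}$$
where $\Gamma_{\mathfrak p}$ acts diagonally. All these weights are weights of $\mathfrak g$.

Assume the hypothesis of (c), and let $Z$ be an irreducible component through $\mathfrak p$, with its reduced structure. Having trivial stabilizer is an open condition, so $Z$ contains such a closed point $\mathfrak q\ne\mathfrak p$. Choose $f\in\mathfrak p$ that equals $1$ at $\mathfrak q$ and $0$ at the other points of $\Gamma_{\mathfrak p}\mathfrak q$. The $\Gamma_{\mathfrak p}$-translates of $f$ span a copy of the regular representation.

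A nonzero element of this span is nonzero on some component $\gamma Z$ with $\gamma\in\Gamma_{\mathfrak p}$, and that component passes through $\mathfrak p$. By Krull's intersection theorem in the domain $k[\gamma Z]$, the element is not in $\bigcap_j\mathfrak p^j$. The span is finite-dimensional, so it embeds in $\mathfrak p/\mathfrak p^j$ for large $j$.

By complete reducibility, the regular representation occurs in $\bigoplus_{j\ge1}\mathfrak p^j/\mathfrak p^{j+1}$. So (4) contains the $\mathfrak g_x$-module $(\mathfrak g\otimes k[\Gamma_{\mathfrak p}])^{\Gamma_{\mathfrak p}}\cong\mathfrak g$. This identifies $\Lambda_x$.

In particular, $\Lambda_x$ contains the roots of $\mathfrak g_x$. So every class in $P_x/\Lambda_x$ contains a dominant weight, and the bijection follows from (a). ∎

## 6. Proof of Theorem 4

**Step 1. The completion at a point.** Let $\mathfrak p$ lie above $x$. The group $\Gamma_{\mathfrak p}$ acts faithfully on $\widehat S_{\mathfrak p}=\mathbb C[[t]]$. It is therefore cyclic, and we may choose $t$ so that a generator $\gamma$ acts by $t\mapsto\zeta t$. Let $\sigma$ be the automorphism that $\gamma$ induces on the fibre $\mathfrak g$.

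The given action of $\Gamma_{\mathfrak p}$ on $\mathfrak g[[t]]$ differs from the diagonal action $\sigma\otimes\gamma$ by a $1$-cocycle. This cocycle takes values in the group of $\mathbb C[[t]]$-linear automorphisms congruent to $1$ modulo $t$. That group is complete for its congruence filtration, and the successive quotients are copies of the vector space $\operatorname{Der}\mathfrak g$. A finite group has zero $H^1$ in such quotients. By successive approximation, the cocycle is a coboundary.

So the two actions are conjugate by an automorphism congruent to $1$ modulo $t$. By (3),
$$\varprojlim_NL/\mathfrak m_x^NL\cong\mathfrak g_x\ltimes\prod_{j\ge1}\mathfrak g^{(j)}t^j,\qquad\mathfrak g^{(j)}=\{a\in\mathfrak g:\sigma a=\zeta^{-j}a\},$$
compatibly with evaluation.

Put $\mathfrak n_x=\bigoplus_{j\ge1}\mathfrak g^{(j)}t^j$. The continuous cochain complex $C_c(\mathfrak n_x)$ of its completion is the graded dual of its chain complex.

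**Step 2. The local cohomology.** We use two published theorems.

- Kac [Ka, §§8.5–8.6]: the algebra $\bigoplus_{j\in\mathbb Z}\mathfrak g^{(j)}t^j$ is the derived algebra of an affine Kac–Moody algebra modulo its centre, graded by assigning nonnegative degrees to the simple roots. Thus $\mathfrak g_x$ and $\mathfrak n_x$ are the Levi factor and nilradical of a standard parabolic subalgebra. In particular, $\mathfrak n_x$ is a semisimple $\mathfrak g_x$-module.
- Garland–Lepowsky [GL, Theorem 8.6], with trivial coefficients and in dual form:
$$H^q(C_c(\mathfrak n_x))\cong\bigoplus_{w\in\mathcal W^x,\ \ell(w)=q}U_w .\tag{5}$$

The modules $U_w$ are pairwise non-isomorphic. Indeed, $U_w\cong U_{w'}$ implies $w\rho=w'\rho+c\delta$ for some scalar $c$, where $\delta$ is the null root. Taking squared lengths gives $2c(\rho,\delta)=0$. So $c=0$ and $w=w'$. In particular,
$$H^*(C_c(\mathfrak n_x))^{\mathfrak g_x}=\mathbb C,\quad\text{in degree }0.\tag{6}$$
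This also proves the last sentence of the theorem.

**Step 3. All simple modules are evaluation modules.** By (3), $L/\mathfrak m_xL$ is perfect whenever the stabilizers above $x$ are trivial. This holds for all but finitely many $x$. So the finitely generated $R$-module $L/[L,L]$ has finite support, and every character is supported on a finite set $Y$.

The restriction of a character to $\mathfrak n_y$ is a $\mathfrak g_y$-invariant continuous $1$-cocycle. By (6) it is zero. So every character is an evaluation character, and Lemma 2.1 applies.

**Step 4. Globalization.** Choose $Y$ such that $K_Y$ kills $E$ and $F$. Put $\mathfrak n_Y=\bigoplus_{y\in Y}\mathfrak n_y$. For a semisimple finite-dimensional $\mathfrak g_Y$-module $M$, let
$$\mathcal R(M)=(C_c(\mathfrak n_Y)\otimes M)^{\mathfrak g_Y}\subseteq C_Y(M)$$
be the subcomplex of cochains relative to $\mathfrak g_Y$.

By Step 1, $C_Y(M)$ is the total complex of $C^*(\mathfrak g_Y,C_c(\mathfrak n_Y)\otimes M)$. The coefficient complex is the direct sum of $\mathcal R(M)$ and a complex of sums of nontrivial simple $\mathfrak g_Y$-modules. The second summand contributes no cohomology. Hence the cup product
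$$C^*(\mathfrak g_Y)\otimes\mathcal R(M)\longrightarrow C_Y(M)\tag{7}$$
is a quasi-isomorphism.

For $M=\mathbb C$, (6) and (7) show that $C^*(\mathfrak g_Y)\to A$ is a quasi-isomorphism. Combined with (7), this shows that the cup product
$$A\otimes\mathcal R(M)\longrightarrow C_Y(M)$$
is a quasi-isomorphism of dg $A$-modules. Apply $B\otimes_A-$. By Theorem 1(b), we obtain a quasi-isomorphism of dg $B$-modules
$$B\otimes\mathcal R(M)\longrightarrow C^*(L,M).$$

Finally take $M=E^*\otimes F$. By (5) and the Künneth formula,
$$H^*(\mathcal R(M))\cong\bigotimes_{y\in Y}\ \bigoplus_{w\in\mathcal W^y}\operatorname{Hom}_{\mathfrak g_y}(E_y,U_w\otimes F_y)[-\ell(w)].$$
The theorem follows. ∎

**Example (the Onsager algebra).** Let $\Gamma=\mathbb Z/2$ act on $\mathbb C[t^{\pm1}]$ by $t\mapsto t^{-1}$, and on $\mathfrak{sl}_2$ by an involution. Then $\operatorname{Ext}_L^*(E,F)$ is free over $H^*(L,\mathbb C)$. Its graded rank is the product of the following polynomials in a variable $u$.

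- At $t=\pm1$, the algebra $\mathfrak g_x$ is a Cartan subalgebra. The $U_w$ of length $q$ have weights $\pm q\alpha$, where $\alpha$ is a root. If $E_x,F_x$ have weights $a\alpha,b\alpha$, the factor is $u^{|a-b|}$ when $a-b\in\mathbb Z$, and $0$ otherwise.
- At any other orbit there is one $U_w$ of each length $q$, with highest weight $2q$. If $E_x,F_x$ have highest weights $a,b$, the factor is $\sum_{q=|a-b|/2}^{(a+b)/2}u^q$ when $a\equiv b\pmod 2$, and $0$ otherwise.
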